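\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ques}{Question}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathrm{H}}

\title{Generalized polygons meet independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perarnau and Perkins conjectured that if a $d$-regular Moore graph of even girth $g$ exists, then such a graph maximizes the normalized number of independent sets among $d$-regular graphs of girth at least $g-1$. We prove this for all sufficiently large $d$. The maximum is attained only by disjoint unions of incidence graphs of projective planes, generalized quadrangles or generalized hexagons, and the same holds for the independence polynomial at every $\lambda\ge d^{-1/4}$. This leaves only finitely many pairs $(d,g)$ in their conjecture, the case of odd girth included.

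We also determine the second-order term of the maximum for $g\in\{6,8,12\}$ as $d\to\infty$ through all integers. Finally, we show that of two projective planes of the same large order, the one with fewer Fano subplanes has more independent sets. Hence the maximum need not be attained by every Moore graph.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\log$ is the logarithm to base $2$. The independence polynomial of a graph $G=(V,E)$ is
$$Z_G(\lambda)=\sum_{I}\lambda^{|I|},$$
where $I$ runs over the independent sets of $G$, and $i(G)=Z_G(1)$ is their number. Both are multiplicative over components, so graphs of different orders are compared through $i(G)^{1/|V|}$.

Kahn \cite{Kahn} proved that $K_{d,d}$ maximizes this quantity among $d$-regular bipartite graphs. Zhao \cite{Zhao10} removed the assumption of bipartiteness, settling a conjecture of Alon \cite{Alon} and Kahn. Thus every $d$-regular graph on $n$ vertices satisfies
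\begin{equation}\label{eq:KZ}
\frac1n\log i(G)<\frac12+\frac1{2d}.
\end{equation}
The minimum is attained by $K_{d+1}$, by a theorem of Cutler and Radcliffe \cite{CR}. Both extremal graphs have many short cycles, and one may ask what replaces them when short cycles are forbidden; see the survey \cite{Zhao17}.

The natural candidates are the Moore graphs. For even $g$, a $d$-regular graph of girth at least $g$ has at least
$$M(d,g)=2\sum_{j=0}^{g/2-1}(d-1)^j$$
vertices, and it is a \emph{$(d,g)$-Moore graph} if equality holds. For $g=6$ these are the incidence graphs of projective planes of order $d-1$. Moore graphs of odd girth are defined in the same way by the bound $1+d\sum_{j=0}^{(g-3)/2}(d-1)^j$.

Perarnau and Perkins \cite{PP} conjectured that, whenever they exist, $(d,g)$-Moore graphs are extremal for $i(G)^{1/|V|}$ among $d$-regular graphs of girth at least $g-1$: maximal if $g$ is even, and minimal if $g$ is odd. Complete graphs, complete bipartite graphs and cycles are instances of this. Using the occupancy method of \cite{DJPR}, they proved two more, the Petersen graph and the Heawood graph. Some related conjectures on graphs of given girth were later disproved by Cambie and Jooken \cite{CJ}. We know of no proved instance with $d\ge4$ and $g\ge5$.

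Our main result is that {\sl for large degree, every Moore graph of even girth beats every connected competitor that is not a Moore graph}.

\begin{theorem}\label{th:main}
There is an absolute constant $d_0$ with the following property. Let $d\ge d_0$, let $g\ge6$ be even, and let $\Gamma$ be a $(d,g)$-Moore graph. If $G$ is a connected $d$-regular graph of girth at least $g-1$ that is not a $(d,g)$-Moore graph, then
$$i(G)^{1/|V(G)|}<i(\Gamma)^{1/|V(\Gamma)|}.$$
For $g=6$, the girth condition can be weakened to the absence of $4$-cycles.
\end{theorem}

So the maximum is attained by a Moore graph, and every component of a maximizer is a Moore graph. We deduce this from an explicit threshold, which is valid for every even girth and a wide range of $\lambda$.

\begin{theorem}\label{th:threshold}
Let $g\ge6$ be even, let $d$ be sufficiently large in terms of $g$, and let $\lambda\ge d^{-1/4}$. Let $G$ be a connected $d$-regular graph on $n$ vertices which has girth at least $g-1$ or, if $g=6$, has no $4$-cycle. If $G$ is not a $(d,g)$-Moore graph, then
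$$Z_G(\lambda)<2^{n/M(d,g)}(1+\lambda)^{n/2}.$$
If $G$ is a $(d,g)$-Moore graph, then the opposite strict inequality holds.
\end{theorem}

We also obtain the correct replacement for the term $1/(2d)$ in \eqref{eq:KZ}, whether or not a Moore graph of degree $d$ exists.

\begin{theorem}\label{th:asym}
Let $g\in\{6,8,12\}$. As $d\to\infty$,
$$\sup_G\frac{\log i(G)}{|V(G)|}=\frac12+\frac{1+o(1)}{2d^{g/2-1}},$$
where $G$ runs over the $d$-regular graphs of girth at least $g-1$.
\end{theorem}

There may be several Moore graphs with the same parameters, and Theorem \ref{th:main} does not compare them with each other. For a projective plane $\Pi$, write $i(\Pi)$ for the number of independent sets of its incidence graph and $f(\Pi)$ for its number of Fano subplanes, that is, subplanes of order $2$.

\begin{prop}\label{prop:fano}
Let $\Pi$ and $\Pi'$ be projective planes of the same sufficiently large order $q$. If $f(\Pi)<f(\Pi')$, then $i(\Pi)>i(\Pi')$. In particular, if $q$ is a large power of $2$, then the Desarguesian plane has fewer independent sets than any other plane of order $q$.
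\end{prop}

Non-Desarguesian planes of order $4^t$ exist for all $t\ge2$ \cite{Hall}. The conjecture therefore fails if it is read as a statement about \emph{every} Moore graph, and it has to be understood as saying that \emph{some} Moore graph is extremal.

Projective planes are also extremal in the work of Guo and Zhang \cite{GZ} on spectral gaps, which builds on that of Mohar and Tayfeh-Rezaie \cite{MT}. They compare the spectrum of a $4$-cycle free graph with that of its neighborhood graph, and find that projective planes are separated from all other connected regular graphs by a definite gap. They use the comparison at the least eigenvalue of the neighborhood graph. Lemma \ref{lem:girth} makes a similar comparison near the largest eigenvalue, where it controls the sparse cuts of $G$. Section \ref{sec:main} explains how sparse cuts govern the number of independent sets.

\section{Preliminary and Main results}\label{sec:main}

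Let $G=(V,E)$ be $d$-regular, with adjacency matrix $\A$ and normalized Laplacian $\mathbf L=\Id-\A/d$. For $W\subseteq V$, let $\Nb(W)$ be the set of vertices with a neighbor in $W$, let $e(W)$ be the number of edges inside $W$, and let $\partial W$ be the set of edges with exactly one end in $W$. Counting edges gives
\begin{equation}\label{eq:size}
|W|-\frac{|V|}2=\frac{e(W)-e(V\setminus W)}{d}.
\end{equation}

\subsection{Moore graphs and neighborhood graphs}

Let $d\ge3$. Moore graphs of odd girth $g\ge5$ can exist only for $g=5$ and $d\in\{3,7,57\}$ \cite{HS,BI,Damerell}. Moore graphs of even girth $g\ge6$ are bipartite, being the incidence graphs of generalized polygons. They exist only for $g\in\{6,8,12\}$ \cite{FH,Singleton}, and for these girths they do exist whenever $d-1$ is a prime power \cite{Benson,Singleton}. Hence Theorem \ref{th:main}, with the instances listed in the introduction, covers all but finitely many pairs $(d,g)$.

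The \emph{neighborhood graph} $\phi(G)$ joins two distinct vertices if they have a common neighbor in $G$. If $G$ has no $4$-cycle, then $\phi(G)$ is $(d^2-d)$-regular with adjacency matrix $\A^2-d\Id$; see \cite{GZ}. For larger girth we use the classical polynomials \cite{Singleton}
$$Q_{-1}=0,\qquad Q_0=1,\qquad Q_{j+1}(t)=tQ_j(t)-(d-1)Q_{j-1}(t).$$
For a $4$-cycle free graph, $Q_2(\A)$ is $\Id$ plus the adjacency matrix of $\phi(G)$. The following standard fact is proved in the Appendix.

\begin{lemma}\label{lem:Q}
Let $G$ be $d$-regular and bipartite, of girth at least $g=2k+2$, and put $P(t)=(1+t/d)Q_k(t)$. Then $P(d)=M(d,g)$, and all entries of $P(\A)$ are at most $1$.
\end{lemma}

We will deduce from this that a set with small boundary is either tiny or almost as large as a Moore graph. The precise property is the following.

\begin{definition}
Let $M>0$. A $d$-regular graph is \emph{$M$-spread} if every vertex set $W$ with $|W|\ge d/2$ satisfies
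$$1\le\frac{|W|}{M}+\frac{|\partial W|}{d^{3/2}}.$$
\end{definition}

\subsection{The hard-core model and main results}

The \emph{hard-core model} is the distribution which gives an independent set $I$ the probability $\lambda^{|I|}/Z_G(\lambda)$. If $I$ has this distribution and $\Ent$ denotes entropy, then
\begin{equation}\label{eq:free}
\log Z_G(\lambda)=\Ent(I)+\E|I|\log\lambda .
\end{equation}
For a random element $\omega$ of a finite set $\Omega$ and a positive function $w$ on $\Omega$, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\Ent(\omega)+\E\log w(\omega)\le\log\sum_{\omega'\in\Omega}w(\omega').
\end{equation}
Taking $w(S)=2^{-\ell|S|}$, we see that a random subset $S$ of an $n$-element set satisfies
\begin{equation}\label{eq:subset}
\Ent(S)\le\ell\,\E|S|+2^{1-\ell}n\qquad\text{for every }\ell>0.
\end{equation}

Theorems \ref{th:main}--\ref{th:asym} follow from the next statement, which does not mention girth.

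\begin{theorem}\label{th:spread}
There is an absolute constant $d_1$ such that the following holds for all $d\ge d_1$, $\lambda\ge d^{-1/4}$ and $M>0$. If $G$ is a connected, $M$-spread, $d$-regular bipartite graph on $n$ vertices, then
$$\log Z_G(\lambda)-\frac n2\log(1+\lambda)\le\frac nM-\frac1{d^{3/2}}\Big(\frac nM-1\Big)+2^{-d^{1/6}}n.$$
\end{theorem}

Locally, a typical independent set lies almost entirely in one class of the bipartition. The term $n/M$ allows one bit for this choice in each region of $M$ vertices. Sapozhenko's container method \cite{Sapozhenko}, see also \cite{JPP}, gives very precise counts for expanders. Our graphs may have many sparse cuts, and we cannot afford an error of order $n/d^{C}$ for a small constant $C$. We therefore charge all but a superpolynomially small error to the boundary between regions that make different choices. The proof has two parts.
\begin{itemize}
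\item[\bf Phase 1.] Encoding the choices. The distribution of $I$ defines a pseudometric on $V$. We encode the choices on a sample of vertices along a minimum spanning tree, whose cost is bounded by the spread property at every scale (Lemmas \ref{lem:sample} and \ref{lem:phase}).
\item[\bf Phase 2.] Charging the boundary. We turn this approximate description into a sparse set containing $I$, and show that the boundary reduces $\log Z_G(\lambda)$ by more than it costs to describe (Lemmas \ref{lem:sums} and \ref{lem:container}).
\end{itemize}
Bounding entropy along a spanning tree goes back to Chow and Liu \cite{CL}. The covering and pruning steps of Phase 2 are adapted from Sapozhenko \cite{Sapozhenko} and from Kleitman and Winston \cite{KW}.

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:spread}}

Let $G$ be as in the theorem, with classes $L$ and $R$. Throughout this subsection $d$ is sufficiently large and all implied constants are absolute. Put
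$$\Lambda=\log(1+\lambda),\qquad \ell=d^{1/5},\qquad \eta=2^{-\ell}.$$
Since $\log(1+t)\ge t$ on $[0,1]$, we have $\Lambda\ge d^{-1/4}$.

Draw $I$ from the hard-core model, and define the random sets
$$F=V\setminus\Nb(I),\qquad X=F\triangle R=(F\cap L)\cup(R\setminus F).$$
Note that $I\subseteq F$. One may think of $X$ as the region in which $I$ has chosen the class $L$. An edge lies in $\partial X$ exactly when both or neither of its ends lie in $F$. The quantity to which errors will be charged is
\begin{equation}\label{eq:x}
x=\frac{\E|\partial X|}{d}=\frac{\E\,e(F)+\E\,e(V\setminus F)}{d}.
\end{equation}

Let $\rho(u,v)$ be the probability that $\mathbf 1_X(u)\ne\mathbf 1_X(v)$. This is a pseudometric on $V$. Writing $\bar\rho(v)=\frac1d\sum_{u\sim v}\rho(u,v)$, we have
$$\sum_{uv\in E}\rho(u,v)=dx,\qquad\sum_{v\in V}\bar\rho(v)=2x.$$

\begin{lemma}\label{lem:sample}
There is a nonempty set $T\subseteq V$ such that
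$$\sum_{v\in V}\rho(v,T)\le6x+\eta n\qquad\text{and}\qquad\sum_{v\in T}\bar\rho(v)\le\frac{6x}{\sqrt d},$$
where $\rho(v,T)=\min_{u\in T}\rho(v,u)$.
\end{lemma}

\begin{proof}
Put each vertex in $T$ independently with probability $d^{-1/2}$, and set $\rho(v,\emptyset)=1$. A vertex $v$ has no neighbor in $T$ with probability at most $e^{-\sqrt d}$. Given that it has one, a uniformly chosen neighbor in $T$ is a uniformly distributed neighbor of $v$. So the first sum has expectation at most $2x+e^{-\sqrt d}n$. The second has expectation $2x/\sqrt d$. By Markov's inequality, each sum exceeds three times its expectation with probability at most $1/3$. Also $T=\emptyset$ with probability less than $1/3$. Hence a suitable $T$ exists.
\end{proof}

\begin{lemma}\label{lem:phase}
There is a random set $Y\subseteq V$, determined by $I$, such that $\E|Y\triangle F|\le6x+\eta n$ and
$$\Ent(Y)\le\frac nM-\frac1{d^{3/2}}\Big(\frac nM-1\Big)+\frac{45\ell x}{\sqrt d}+O(\ell\eta n).$$
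\end{lemma}

\begin{proof}
Fix $T$ as in Lemma \ref{lem:sample}. For each $v\in V$ fix a $\rho$-nearest point $\pi(v)\in T$, with $\pi(v)=v$ for $v\in T$. Define $Y=\pi^{-1}(X\cap T)\triangle R$. A vertex $v$ lies in $Y\triangle F$ exactly when $\mathbf 1_X(v)\ne\mathbf 1_X(\pi(v))$. Therefore
$$\E|Y\triangle F|=\sum_v\rho(v,\pi(v))\le6x+\eta n .$$

For $t\ge0$, join two points of $T$ if their $\rho$-distance is at most $t$, and let $c(t)$ be the number of components of the resulting graph. Let $h$ be the binary entropy function.

\medskip
Claim 1: $\Ent(Y)\le\int_0^{1/2}h'(t)c(t)\,\mathrm dt$.

Proof of Claim 1: Take a minimum spanning tree $\mathcal T$ of $(T,\rho)$. By Kruskal's algorithm, exactly $c(t)-1$ of its edges are longer than $t$. The set $X\cap T$, and hence $Y$, is determined by the value of $\mathbf 1_X$ at one point of $T$ together with the events $\mathbf 1_X(u)\ne\mathbf 1_X(v)$ for $uv\in\mathcal T$. Thus
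$$\Ent(Y)\le1+\sum_{uv\in\mathcal T}h(\rho(u,v))\le1+\int_0^{1/2}h'(t)\big(c(t)-1\big)\,\mathrm dt,$$
where we used $h(r)\le h(\min\{r,1/2\})$. The claim follows since $\int_0^{1/2}h'(t)\,\mathrm dt=1$.

\medskip
Let $b(t)$ be the number of edges $uv\in E$ with $\rho(\pi(u),\pi(v))>t$. Let $b_T(t)$ be the number of pairs $(v,u)$ with $v\in T$, $u\sim v$ and $\rho(v,\pi(u))>t$. Put
$$c_0=\frac nM-\frac1{d^{3/2}}\Big(\frac nM-1\Big)>0,\qquad c_1(t)=\frac{3b(t)}{d^{3/2}}+\frac{2b_T(t)}{d}.$$

Claim 2: $c(t)\le c_0+c_1(t)$ for all $t\ge0$.

Proof of Claim 2: The preimages under $\pi$ of the $c(t)$ components partition $V$ into $c(t)$ parts, each meeting $T$. At most $b(t)$ edges of $G$ join different parts.

A part with fewer than $d/2$ vertices contains a vertex of $T$ with at least $d/2$ neighbors in other parts. So there are at most $2b_T(t)/d$ such parts. Summing the spread inequality over the remaining parts, we get
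$$c(t)\le\frac nM+\frac{2b(t)}{d^{3/2}}+\frac{2b_T(t)}{d}.$$
Since $G$ is connected, we also have $c(t)\le1+b(t)$. Multiply the first bound by $1-d^{-3/2}$ and the second by $d^{-3/2}$, and add.

\medskip
Claim 3: $\int_0^1c_1(t)\,\mathrm dt\le(45x+3\eta n)/\sqrt d$.

Proof of Claim 3: By the triangle inequality,
$$\int_0^1b(t)\,\mathrm dt=\sum_{uv\in E}\rho(\pi(u),\pi(v))\le dx+d\sum_v\rho(v,\pi(v))\le d(7x+\eta n).$$
If $v\in T$, then $\rho(u,\pi(u))\le\rho(u,v)$, and so $\rho(v,\pi(u))\le2\rho(u,v)$. Hence
$$\int_0^1b_T(t)\,\mathrm dt\le2d\sum_{v\in T}\bar\rho(v)\le12x\sqrt d.$$
These two bounds give the claim.

\medskip
Now split the integral of Claim 1 at $t=\eta$. Below $\eta$ we use $c(t)\le n$. Above $\eta$ we use Claim 2 and $0\le h'(t)=\log\frac{1-t}t\le\ell$. This gives
$$\Ent(Y)\le nh(\eta)+c_0+\ell\int_0^1c_1(t)\,\mathrm dt .$$
As $h(\eta)=O(\ell\eta)$, the lemma follows from Claim 3.
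\end{proof}

For the second phase we need two estimates on the independent subsets of a fixed set.

\begin{lemma}\label{lem:sums}
Let $U\subseteq V$, and let $J$ run over the independent subsets of $U$.
\begin{itemize}
\item[(a)] We have $\sum_J\lambda^{|J|}(1+\lambda)^{|U\cap\Nb(J)|/2}\le(1+\lambda)^{|U|}$.
\item[(b)] If $G[U]$ has maximum degree less than $\sqrt d$, then $\sum_J\lambda^{|J|}\le(1+\lambda)^{|U|-3e(U)/d}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Once $A=J\cap L$ is chosen, $J\cap R$ is an arbitrary subset of $(U\cap R)\setminus\Nb(A)$. Hence
$$\sum_J\lambda^{|J|}(1+\lambda)^{|U\cap R\cap\Nb(J)|}=\sum_{A\subseteq U\cap L}\lambda^{|A|}(1+\lambda)^{|U\cap R|}=(1+\lambda)^{|U|}.$$
The same holds with $L$ and $R$ exchanged. Apply the Cauchy--Schwarz inequality to the two identities.

(b) By K\H onig's edge-coloring theorem, $G[U]$ has a matching with at least $e(U)/\sqrt d$ edges. Put $\theta=\lambda/(1+\lambda)$, so that $(1+2\lambda)/(1+\lambda)^2=1-\theta^2$. Ignoring all edges outside the matching, we obtain
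$$\sum_J\lambda^{|J|}\le(1+\lambda)^{|U|}(1-\theta^2)^{e(U)/\sqrt d}.$$
Let $\kappa=-\ln(1-\theta^2)\ge\theta^2$. Then $\ln(1+\lambda)=\kappa+\ln(1+\theta)\le\kappa+\theta\le2\kappa/\theta$, that is, $1-\theta^2\le(1+\lambda)^{-\theta/2}$. Finally, $\theta\ge d^{-1/4}/2$ gives $\theta/(2\sqrt d)\ge3/d$ for large $d$.
\end{proof}

\begin{lemma}\label{lem:container}
Let $Y\subseteq V$ be a random set determined by $I$, with $\E|Y\triangle F|\le6x+\eta n$. Then
$$\log Z_G(\lambda)-\frac n2\Lambda\le\Ent(Y)-\frac{x}{5d^{1/4}}+O(\eta n).$$
\end{lemma}

\begin{proof}
Write $D=Y\triangle F$. We define three further sets $B$, $S_1$ and $S_2$ as functions of $I$, making all choices by a fixed rule. Together with $Y$ they will determine a sparse set $U\supseteq I$.

\medskip
\emph{Exceptional vertices.} Let $B$ be the set of vertices of $F$ with at least $\sqrt d$ neighbors in $F$, and put $\beta=\E|B|$. Let $v\in L$, and condition on $I\cap L$. This determines $F\cap R$, and the vertices of $F\cap R$ then lie in $I$ independently with probability $\lambda/(1+\lambda)$. If $v$ has $j$ neighbors in $F$, it therefore lies in $F$ with conditional probability $(1+\lambda)^{-j}$. The same argument applies to $v\in R$. So $\beta\le2^{-\Lambda\sqrt d}n$. Since $\Lambda\ge d^{-1/4}$ and $\Lambda\le2^\Lambda$, it follows that
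\begin{equation}\label{eq:beta}
\ell\beta\le\eta n\qquad\text{and}\qquad\Lambda\beta\le\eta n .
\end{equation}

\emph{Covering $F$.} Let $Y_1$ be the set of vertices outside $Y$ with at least $d/3$ neighbors outside $Y$. It is determined by $Y$, and
$$|Y_1|\le\frac{6e(V\setminus Y)}d\le\frac{6e(V\setminus F)}d+6|D|.$$
Let $C$ be the set of vertices with at least $d/3$ neighbors in $Y\setminus F$. Then $|C|\le3|D|$. There is a set $S_1$ with
$$C\subseteq\Nb(S_1)\qquad\text{and}\qquad|S_1|\le\frac{3(1+\ln d)}d|D|.$$
Indeed, select each vertex of $Y\setminus F$ independently with probability $3\ln d/d$, and then add one neighbor of each vertex of $C$ that has no selected neighbor. The latter event has probability at most $1/d$ for each vertex of $C$, so the expected size is at most the stated bound.

Put $U_1=Y\cup Y_1\cup\Nb(S_1)\cup B$. A vertex of $F\setminus(Y\cup B)$ has fewer than $d/3$ neighbors in $F$. Each of its other neighbors lies outside $Y$ or in $Y\setminus F$, so the vertex belongs to $Y_1\cup C$. Thus $F\subseteq U_1$. Moreover,
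$$\E|U_1\setminus F|\le\E\big(|D|+|Y_1|+d|S_1|\big)=O\big((x+\eta n)\log d\big).$$

\emph{Pruning.} Start with $S_2=\emptyset$. As long as some $v\in I$ has at least $\sqrt d$ neighbors in $U_1\setminus\Nb(S_2)$, add $v$ to $S_2$. Each step adds at least $\sqrt d$ new vertices of $U_1\setminus F$ to $\Nb(S_2)$, so $|S_2|\le|U_1\setminus F|/\sqrt d$.

When the process stops, put $U_2=U_1\setminus\Nb(S_2)$, and let $U$ be the set of vertices of $U_2$ with fewer than $\sqrt d$ neighbors in $U_2$. We have $I\subseteq F\subseteq U_2$, so $I\subseteq U$ by the stopping rule. The graph $G[U]$ has maximum degree less than $\sqrt d$. Since $U$ is determined by $(Y,B,S_1,S_2)$, inequalities \eqref{eq:subset} and \eqref{eq:beta} give
\begin{equation}\label{eq:HU}
\Ent(U)\le\Ent(Y)+O\Big(\frac{\ell\log d}{\sqrt d}\,x\Big)+O(\eta n).
\end{equation}

\emph{Counting inside $U$.} Define $\Psi$ by
$$\Lambda\Psi=\Ent(I\mid U)+\E|I|\log\lambda-\frac n2\Lambda .$$
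As $U$ is a function of $I$, equation \eqref{eq:free} becomes
\begin{equation}\label{eq:split}
\log Z_G(\lambda)-\frac n2\Lambda=\Ent(U)+\Lambda\Psi .
\end{equation}
Put $a=\E\,e(U)/d$, $a'=\E\,e(F)/d$ and $r=\E|F\setminus U|$. By \eqref{eq:size} and \eqref{eq:x},
$$\E|U|-\frac n2\le a,\qquad\E|F\cap U|-\frac n2=2a'-x-r .$$
An edge inside $F$ lies inside $U$, or has an end in $B$, or has an end in $F\setminus(U\cup B)$. Hence $a'\le a+\beta+r/\sqrt d$, and so $2a'-r\le2a+2\beta$.

Apply \eqref{eq:gibbs} to the distribution of $I$ given $U$, with the weights of Lemma \ref{lem:sums}(a), and average over $U$. Since $|U\cap\Nb(I)|=|U|-|F\cap U|$, we obtain
$$\Psi\le\frac{\E|U|+\E|F\cap U|}2-\frac n2\le\frac{a+2a'-x-r}2\le\frac{3a-x}2+\beta .$$
In the same way, Lemma \ref{lem:sums}(b) gives
$$\Psi\le\E|U|-3a-\frac n2\le-2a .$$
The average of these two bounds is at most $-x/4+\beta/2$. By \eqref{eq:beta} and $\Lambda\ge d^{-1/4}$, this yields $\Lambda\Psi\le-x/(4d^{1/4})+\eta n$. Substitute this and \eqref{eq:HU} into \eqref{eq:split}. The lemma follows because $\ell\log d/\sqrt d=d^{-3/10}\log d=o(d^{-1/4})$.
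\end{proof}

To prove Theorem \ref{th:spread}, apply Lemma \ref{lem:container} to the set $Y$ of Lemma \ref{lem:phase}. The coefficient of $x$ in the resulting bound is $45d^{-3/10}-d^{-1/4}/5$, which is negative for large $d$. The remaining error is $O(\ell\eta n)$, which is at most $2^{-d^{1/6}}n$ for large $d$. This completes the proof.

\subsection{Proof of Theorems \ref{th:main}, \ref{th:threshold} and \ref{th:asym}}

We first transfer Lemma \ref{lem:Q} to the normalized Laplacian of $G$.

\begin{lemma}\label{lem:girth}
Let $g=2k+2\ge6$ and let $d$ be sufficiently large in terms of $g$. Then every $d$-regular bipartite graph of girth at least $g$ is $M(d,g)$-spread.
\end{lemma}

\begin{proof}
Write $M=M(d,g)$, so that $M\ge d^k$ for large $d$, and let $P$ be as in Lemma \ref{lem:Q}. By the recurrence for $Q_j$, the polynomial $s\mapsto P(ds)/d^k$ has degree $k+1$ and coefficients bounded in terms of $k$. Its derivative on $[-1,1]$ is therefore bounded by a constant $C_k$. Since $P(d)=M$, we get
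$$P(t)\ge M\big(1-C_k(1-t/d)\big)\qquad\text{for }-d\le t\le d.$$
Thus $P(\A)-M(\Id-C_k\mathbf L)$ is positive semidefinite. We test it on the indicator vector of a set $W$. The entries of $P(\A)$ are at most $1$, and $\mathbf 1_W^{\top}\mathbf L\mathbf 1_W=|\partial W|/d$, so
$$|W|^2\ge\mathbf 1_W^{\top}P(\A)\mathbf 1_W\ge M\Big(|W|-\frac{C_k|\partial W|}d\Big).$$
If $|W|\ge d/2$, dividing by $M|W|$ gives $1\le|W|/M+2C_k|\partial W|/d^2$. This suffices once $\sqrt d\ge2C_k$.
\end{proof}

To pass to non-bipartite graphs we use the bipartite double cover $G\times K_2$. Zhao \cite{Zhao10} proved that, for every graph $G$ and every $\lambda\ge0$,
\begin{equation}\label{eq:zhao}
Z_G(\lambda)^2\le Z_{G\times K_2}(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
Write $g=2k+2$ and $M=M(d,g)=2N$.

Suppose first that $G$ is bipartite and is not a $(d,g)$-Moore graph. Then its girth is at least $g$, and $n\ge M+1$. As $M=O(d^k)$, for large $d$ we have
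$$\frac1{d^{3/2}}\Big(\frac nM-1\Big)\ge\frac{n}{d^{3/2}M(M+1)}>2^{-d^{1/6}}n.$$
The required inequality follows from Lemma \ref{lem:girth} and Theorem \ref{th:spread}.

Suppose next that $G$ is not bipartite. Then $G\times K_2$ is connected, bipartite and $d$-regular, with $2n$ vertices. If $G$ has girth at least $g-1$, then $G\times K_2$ has girth at least $g$, and
$$n\ge1+d\sum_{j=0}^{k-1}(d-1)^j>N.$$
If $g=6$ and $G$ has no $4$-cycle, then $G\times K_2$ has none either, and $n\ge d^2-d+1=N$ because $\phi(G)$ is $(d^2-d)$-regular. Equality would make $\phi(G)$ complete. For $d\ge3$ this is excluded by the friendship theorem \cite{ERS}; see also \cite{GZ}. In both cases $2n>M$, so the previous paragraph applies to $G\times K_2$. Now \eqref{eq:zhao} gives the inequality for $G$.

Finally, let $G$ be a $(d,g)$-Moore graph. Counting the subsets of each class and the non-adjacent pairs that meet both classes, we get
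$$Z_G(\lambda)\ge2(1+\lambda)^N-1+N(N-d)\lambda^2>2(1+\lambda)^N.$$
This is the opposite inequality, since $n=M=2N$.
\end{proof}

Theorem \ref{th:main} follows by applying Theorem \ref{th:threshold} with $\lambda=1$ to both $G$ and $\Gamma$. The constant $d_0$ is absolute because the existence of $\Gamma$ forces $g\in\{6,8,12\}$.

\begin{proof}[Proof of Theorem \ref{th:asym}]
Let $G$ be $d$-regular of girth at least $g-1$. Apply Lemma \ref{lem:girth} and Theorem \ref{th:spread} to each component of $G\times K_2$, noting that each has at least $M(d,g)$ vertices. With \eqref{eq:zhao} this gives
$$\frac{\log i(G)}{|V(G)|}\le\frac12+\frac1{M(d,g)}+2^{-d^{1/6}},$$
which is the upper bound.

For the lower bound, take a prime $p\ge d-1$ with $p=(1+o(1))d$. Delete $p+1-d$ disjoint perfect matchings from a $(p+1,g)$-Moore graph. The result is a $d$-regular bipartite graph of girth at least $g$, on $n=(2+o(1))d^{g/2-1}$ vertices. It has at least $2^{n/2+1}-1$ independent sets.
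\end{proof}

\subsection{Proof of Proposition \ref{prop:fano}}

Put $d=q+1$ and $N=q^2+q+1$. We show that, uniformly over the planes $\Pi$ of order $q$,
\begin{equation}\label{eq:fano}
2^{-N}i(\Pi)=\gamma_q-2^{15-7d}f(\Pi)+o(2^{-7d}),
\end{equation}
where $\gamma_q$ depends only on $q$. Since $f(\Pi)$ is an integer, this proves the first assertion.

An independent set consists of a set $A$ of points and a set $B$ of lines with $B\cap\Nb(A)=\emptyset$. If $|A|=s$, then $\sum_l|l\cap A|=ds$ and $\sum_l|l\cap A|^2=s(q+s)$, where $l$ runs over the lines. The Cauchy--Schwarz inequality gives
$$|\Nb(A)|\ge\frac{d^2s}{q+s}.$$
Hence $|B|\le d^2q/(q+s)$, and so $\min\{|A|,|B|\}\le d^{3/2}$.

There are at most $2^{N-\psi(s)}$ independent sets with $|A|=s$, where $\psi(s)=d^2s/(q+s)-2s\log d$. The function $\psi$ is concave, with $\psi(8)=8d-O(\log d)$ and $\psi(d^{3/2})=(1-o(1))d^2$. By this estimate and its dual, only $o(2^{N-7d})$ independent sets have $\min\{|A|,|B|\}\ge8$. Only $d^{O(1)}$ have $\max\{|A|,|B|\}\le7$. Therefore
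\begin{equation}\label{eq:small}
2^{-N}i(\Pi)=\sum_{|A|\le7}2^{-|\Nb(A)|}+\sum_{|B|\le7}2^{-|\Nb(B)|}+o(2^{-7d}).
\end{equation}

We evaluate the first sum by Glynn's method of counting configurations \cite{Glynn}. Identify a linear space on $\{1,\dots,s\}$ with its set of collinear triples. Every ordered $s$-tuple of distinct points induces such a space, its \emph{type}. Let $m(\tau)$ be the number of tuples of type $\tau$, and put $m^+(\tau)=\sum_{\tau'\supseteq\tau}m(\tau')$. For a tuple of type $\tau$ with underlying set $A$ we have $2^{-|\Nb(A)|}=w(\tau)$, where
$$\log w(\tau)=-ds+\sum_l(|l|-1)$$
and $l$ runs over the lines of $\tau$ with at least two points. Define $\widehat w$ by $w(\tau)=\sum_{\tau'\subseteq\tau}\widehat w(\tau')$, summing over linear spaces $\tau'$. Then
$$\sum_{|A|=s}2^{-|\Nb(A)|}=\frac1{s!}\sum_\tau\widehat w(\tau)\,m^+(\tau).$$

Suppose that some point $z$ of $\tau$ lies on at most two lines of size at least $3$. To compute $m^+(\tau)$, place the other $s-1$ points first. Then $z$ must be a new point on at most two prescribed lines, each spanned by points already placed. Whether the lines coincide, which placed points they contain, and hence the number of choices for $z$, depend only on $q$, $\tau$ and the type of the $s-1$ points. Thus $m^+(\tau)$ is determined by $q$ and the values of $m$ on $s-1$ points.

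Such a point $z$ always exists if $s\le6$. By induction and M\"obius inversion, $m$ and $m^+$ depend only on $q$ for $s\le6$. If $s=7$, then $z$ exists unless every point lies on three lines of size $3$, that is, unless $\tau$ is a Fano plane.

Let $\tau$ be a Fano plane. The linear spaces contained in $\tau$ are the subsets of its seven triples, and a subset of size $j$ has weight $2^{21-j-7d}$. Hence
$$\widehat w(\tau)=2^{21-7d}\big(\tfrac12-1\big)^7=-2^{14-7d}.$$
The only linear space strictly containing $\tau$ has all seven points collinear, so $m^+(\tau)-m(\tau)$ depends only on $q$. The sum of $m(\tau)$ over all Fano planes $\tau$ is $7!\,f(\Pi)$. It follows that the first sum in \eqref{eq:small} equals $-2^{14-7d}f(\Pi)$ plus a function of $q$. The dual plane has the same number of Fano subplanes, so the same holds for the second sum. This proves \eqref{eq:fano}.

For the last assertion, note that the number of quadrangles depends only on $q$, and that a Fano plane contains seven of them. A quadrangle lies in one Fano subplane if its diagonal points are collinear, and in none otherwise. In the Desarguesian plane of even order, every quadrangle has collinear diagonal points. By Gleason's theorem \cite{Gleason}, every finite plane with this property is Desarguesian. So the Desarguesian plane has strictly the most Fano subplanes, which completes the proof.

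\section{Discussions and open problems}\label{sec:discuss}

\begin{itemize}
\item The constant $d_0$ is effective but very large, and we have not tried to optimize it. Our proof says nothing about the finitely many pairs $(d,g)$ with $g\in\{6,8,12\}$ and $d<d_0$. It also does not treat the minimization problem for the Hoffman--Singleton graph, or for a possible Moore graph of degree $57$.

\item Connected graphs can come close to the threshold of Theorem \ref{th:threshold}. Take $d$ copies of a $(d,g)$-Moore graph $\Gamma$ of order $M$, and delete an edge $u_jv_j$ from the $j$th copy. Add one vertex adjacent to all the $u_j$ and another adjacent to all the $v_j$. The resulting graph $G$ is connected, bipartite and $d$-regular, of girth at least $g$ and order $n=dM+2$. Since $i(G)\ge i(\Gamma)^d$, we have
$$\log i(G)-\frac n2\ge d-1=\frac nM-1-\frac2M.$$
So the coefficient $d^{-3/2}$ in Theorem \ref{th:spread} cannot be raised above $(1+o(1))/d$.

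\item Theorem \ref{th:spread} applies to other forbidden subgraphs. Let $G$ be $d$-regular, bipartite and $K_{3,3}$-free. If $|W|\ge d/2$ and $|\partial W|<d^{3/2}$, then $G[W]$ has average degree $(1-o(1))d$, and its two classes differ in size by less than $\sqrt d$. F\"uredi \cite{Furedi} proved that a $K_{3,3}$-free bipartite graph with classes of size $s$ has at most $(1+o(1))s^{5/3}$ edges. Hence $|W|\ge(2-o(1))d^{3/2}$, and $G$ is $(2-o(1))d^{3/2}$-spread. Double covers of $K_{3,3}$-free graphs are $K_{3,3}$-free. Arguing as for Theorem \ref{th:asym}, with the double covers of Brown's graphs \cite{Brown} for the lower bound, we find that over all $d$-regular $K_{3,3}$-free graphs,
$$\sup_G\frac{\log i(G)}{|V(G)|}=\frac12+\frac{1+o(1)}{2d^{3/2}}.$$
\end{itemize}

We close with two questions.

\begin{ques}
For large $d$, is $Z_G(\lambda)^{1/|V(G)|}$ maximized by a Moore graph for \emph{every} $\lambda>0$, among $d$-regular graphs of girth at least $g-1$, whenever a $(d,g)$-Moore graph of even girth exists?
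\end{ques}

For the Heawood graph the corresponding statement is proved in \cite{PP}.

\begin{ques}
Suppose that $d$ is large and that there is no projective plane of order $d-1$. Among $d$-regular $4$-cycle free graphs, is $i(G)^{1/|V(G)|}$ maximized by a bipartite one of the smallest possible order?
\end{ques}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
By induction, $Q_j(d)=\sum_{i=0}^j(d-1)^i$. Hence $P(d)=2Q_k(d)=M(d,g)$.

Let $\A_j$ be the matrix counting non-backtracking walks of length $j$. Then $\A_0=\Id$, $\A_1=\A$, $\A_2=\A^2-d\Id$, and $\A_{j+1}=\A\A_j-(d-1)\A_{j-1}$ for $j\ge2$. By induction, $\A_j=Q_j(\A)-Q_{j-2}(\A)$ for $j\ge1$. Thus
$$\Phi:=Q_k(\A)=\A_k+\A_{k-2}+\cdots.$$
Two walks of length at most $k$ use at most $2k$ edges, so their union is a forest. In a forest, a non-backtracking walk is determined by its ends. Hence all entries of $\Phi$ are $0$ or $1$.

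The walks counted by $\Phi$ have lengths of the same parity, and $G$ is bipartite. So $\Phi_{vz}+\Phi_{uz}\le1$ whenever $u\sim v$. Therefore
\[P(\A)_{vz}=\frac1d\sum_{u\sim v}(\Phi_{vz}+\Phi_{uz})\le1.\qedhere\]
\end{proof}

\end{document}
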